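\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\tab}[1]{\begin{matrix}#1\end{matrix}}
\newcommand{\stab}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

\begin{document}

\title[Macdonald polynomials with second part at most four]{The Schur expansion of Macdonald polynomials with second part at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

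\begin{abstract}
We give an explicit rule on standard Young tableaux for the Schur coefficients of each Macdonald polynomial whose indexing partition has second part at most four. The rule covers all four column shapes and extends results of Assaf and Blasiak. We also prove Assaf's conjecture on the Schur positivity of generalized dual equivalence classes for all three column shapes, and we disprove her stronger conjecture that these classes only merge as a diagram is folded.
\end{abstract}

\maketitle

\section{Introduction}

The transformed Macdonald polynomials \cite{Mac88} are a basis for the symmetric functions over $\mathbb{Q}(q,t)$. Their Schur expansion
\[ \widetilde H_\mu(X;q,t)=\sum_\lambda \widetilde K_{\lambda,\mu}(q,t)\,s_\lambda(X) \]
defines the Kostka--Macdonald coefficients. Haiman \cite{Hai01} used the geometry of Hilbert schemes to prove that these lie in $\mathbb{N}[q,t]$. Since $\widetilde K_{\lambda,\mu}(1,1)$ counts the standard Young tableaux of shape $\lambda$, one would like to read a monomial directly from each tableau.

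Explicit rules are known when $\mu$ is a hook \cite{Ste94}, has two columns \cite{Fis95,HHL05}, or has the form $(3,2^a,1^b)$ or $(4,2^a,1^b)$ \cite{Zab99}; see also \cite{Rob14}. Blasiak \cite{Bla16} proved Haglund's conjectured rule for three columns, and Assaf \cite{Ass18} treated the partitions with $\mu_2\le2$. Very recently, Gu, Guo, Qiu and Zhang \cite{GGQZ} and Jiang, Jing and Liu \cite{JJL} gave positive tableau formulas for every $\mu$. In both papers the weight of one tableau depends on a global computation involving all fillings of a given content, and no polynomial time procedure for it is provided.

Our first result, Corollary~\ref{cor:main}, is a local rule for all $\mu$ with $\mu_2\le4$. It has the form
\[ \widetilde K_{\lambda,\mu}(q,t)=\sum_{T\in\SYT(\lambda)}\ \prod_{(a,c)\in\Inv(T)}\omega(a,c). \]
Here $\omega(a,c)$ is an explicit monomial, and whether $(a,c)$ belongs to $\Inv(T)$ is decided by the positions of at most six consecutive entries of $T$. In particular, for these shapes each coefficient of $\widetilde K_{\lambda,\mu}(q,t)$ counts tableaux recognizable in polynomial time. To our knowledge, no such rule was known for four columns.

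Our other results concern Assaf's generalized dual equivalence classes, which refine the formula of Haglund, Haiman and Loehr \cite{HHL05}. Assaf conjectured that each class is Schur positive \cite{Ass15}(Conjecture 5.6). This is finer than the positivity proved in \cite{Bla16,GGQZ,JJL}. It was known for a single row and for $\mu_1\le3$, $\mu_2\le2$ \cite{Ass15,Rob14}. In Corollary~\ref{cor:class} we prove it, with an explicit expansion, for $\mu_1\le4$, $\mu_2\le3$, and so for all three column shapes.

Assaf further conjectured that classes only merge, after a suitable bijection, as the leg of a diagram is folded into its rows \cite{Ass18}(Conjecture 5.5). Theorem~\ref{thm:fold} shows that this is false for $(4,1,1)$ and $(4,2)$. The example also contradicts \cite{Ass18}(Theorem 5.3), on which the proof there for $\mu_2=2$ rests. We use no result from that paper. We do not settle the positivity of classes for general $\mu$, and we do not have a local rule for all $\mu$.

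Our method is that of noncommutative Schur functions \cite{FG98,Lam08,BF17}. As in \cite{Bla16}, we remove letters from a determinant, largest first. A simple commutation identity lets us compute the resulting error terms exactly. For four columns they are confined to rectangles with six cells, where they can be absorbed.

Sections~\ref{sec:mac} and~\ref{sec:deg} recall Macdonald polynomials and dual equivalence classes. Section~\ref{sec:bricks} proves the tableau rule for short rows, and Section~\ref{sec:foata} uses Foata's bijection to lengthen the bottom row. Section~\ref{sec:read} treats individual classes, and Section~\ref{sec:fold} gives the counterexample.

\section{Macdonald polynomials}
\label{sec:mac}

Fix $n$. A \emph{word} is a sequence of distinct letters from $[n]=\{1,\ldots,n\}$. A pair $a<c$ is \emph{inverted} in a word if $c$ precedes $a$. For a permutation $v$, let $\Des(v)=\{i: v_i>v_{i+1}\}$. Write $F_D$ for the fundamental quasisymmetric function indexed by $D\subseteq[n-1]$. Diagrams are drawn in French notation, and $(r,c)$ is the cell in row $r$ from the bottom and column $c$.

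\begin{definition}
A \emph{reach} is a weakly increasing function $h:[n]\to[n]$ with $h(a)\ge a$. Its \emph{width} is the maximum of $h(a)-a$. Letters $a<c$ are \emph{near} if $c\le h(a)$ and \emph{far} otherwise. A near pair is \emph{maximal} if no other near pair $(a',c')$ has $a'\le a<c\le c'$.

A \emph{weighting} $\omega$ assigns $1$ to each far pair, $q$ to each near pair that is not maximal, and any Laurent monomial in $q,t$ to each maximal pair.
\end{definition}

For any function $\omega$ on pairs, put
\[ \wt(v)=\prod_{(a,c)\text{ inverted in }v}\omega(a,c), \qquad G_\omega=\sum_{v\in\mathfrak S_n}\wt(v)F_{\Des(v)}. \]

Let $\mu$ be a partition of $n$, and let $N=n-\mu_1$. Number the cells of $\mu$ from left to right in each row, starting with the top row. Let $h_\mu(a)$ be the cell directly below $a$ if $a\le N$, and let $h_\mu(a)=n$ otherwise. Given a reach $h$ that agrees with $h_\mu$ on $[N]$, let $\omega_h$ be $1$ on far pairs, and on near pairs let
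\begin{equation}\label{e:omega}
\omega_h(a,c)=\begin{cases}
q & \text{if } c<h(a),\\
q^{-\mathrm{arm}(a)}\,t^{\mathrm{leg}(a)+1} & \text{if } c=h(a) \text{ and } a\le N,\\
q^{\,n+1-c} & \text{if } c=h(a) \text{ and } a>N.
\end{cases}
\end{equation}
Here $\mathrm{arm}(a)$ and $\mathrm{leg}(a)$ count the cells of $\mu$ to the right of $a$ in its row and above $a$ in its column.

We record a standard filling $w$ of $\mu$ by the permutation $v=w^{-1}$, so that $v_i$ is the cell containing $i$. For $h=h_\mu$ we have $\wt(v)=q^{\mathrm{inv}_\mu(w)}t^{\mathrm{maj}_\mu(w)}$, by the definition of Haglund's statistics. The formula of Haglund, Haiman and Loehr therefore reads as follows.

\begin{theorem}[\cite{HHL05}]\label{thm:HHL}
For $h=h_\mu$, we have $\widetilde H_\mu(X;q,t)=G_{\omega_h}$.
\end{theorem}

For example, $\mu=(4,2)$ has $h_\mu=(3,4,6,6,6,6)$. The pairs $(1,3)$ and $(2,4)$ have weights $t/q$ and $t$, and all other near pairs have weight $q$.

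\section{Dual equivalence classes}
\label{sec:deg}

\begin{definition}[\cite{Ass15,BF17}]
Given a reach, two words are \emph{equivalent} if they are connected by the following moves on adjacent letters, where $a<b<c$:
\begin{align*}
bac&\leftrightarrow bca, & acb&\leftrightarrow cab && \text{if $a,c$ are far},\\
bac&\leftrightarrow acb, & bca&\leftrightarrow cab && \text{if $a,c$ are near}.
\end{align*}
For a class $\mathcal C$ of permutations, put $F_{\mathcal C}=\sum_{v\in\mathcal C}F_{\Des(v)}$.
\end{definition}

On the filling $w=v^{-1}$, the first line gives the dual equivalence involutions $d_i$ and the second gives their twisted versions $\widetilde d_i$. For $h=h_\mu$ the moves are Assaf's involutions $D_i^\mu$, and we call the classes \emph{$\mu$-classes}. A move in the second line trades the inversion $(a,b)$ for $(b,c)$, and neither pair is maximal. Hence $\wt$ is constant on classes for every weighting.

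\begin{conjecture}[\cite{Ass15,Ass18}]\label{conj:class}
For each $\mu$-class $\mathcal C$, the function $F_{\mathcal C}$ is Schur positive.
\end{conjecture}

Let $\mathcal A$ be the ring with $\mathbb Z$-basis the classes of words. The product is concatenation, and it is zero if a letter repeats. Extend $\wt$ linearly to $\mathcal A$, and write $[a,c]=ac-ca$. Both kinds of moves imply
\begin{equation}\label{e:switch}
b\,[a,c]=[a,c]\,b \qquad\text{for } a<b<c .
\end{equation}
For a set $S$ of letters, let $e_P=e_P(S)$ be the sum of the decreasing words of length $P$ in $S$. Thus $e_0=1$, and $e_P=0$ for $P<0$. The commutativity in the next lemma is known \cite{BF17}.

\begin{lemma}\label{lem:comm}
If the letter $y$ is larger than every letter of $S$, then
\begin{equation}\label{e:pass}
e_P\,y=y\,e_P+[e_1,y]\,e_{P-1}.
\end{equation}
Moreover $e_Pe_Q=e_Qe_P$ for all $P,Q$ and $S$.
\end{lemma}

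\begin{proof}
For a decreasing word $d_1\cdots d_P$, the Leibniz rule and \eqref{e:switch} give
\[ [d_1\cdots d_P,y]=\sum_i[d_i,y]\,d_1\cdots d_{i-1}d_{i+1}\cdots d_P. \]
Summing over these words proves \eqref{e:pass}. Adding $y$ to $S$ changes $e_P$ to $e_P+ye_{P-1}$, and so it changes $e_Pe_Q$ to
\[ e_Pe_Q+y(e_{P-1}e_Q+e_Pe_{Q-1})+[e_1,y]e_{P-1}e_{Q-1}. \]
By induction on $|S|$, this is symmetric in $P$ and $Q$.
\end{proof}

Fix a partition $\lambda$ of $n$, and let $l=\lambda_1$. For $\alpha\in\mathbb Z^l$ and $W_1,\ldots,W_l\in\mathcal A$, define
\[ J_m(\alpha;W_1,\ldots,W_l)=\sum_{\pi\in\mathfrak S_l}\sgn(\pi)\,W_1e_{\alpha_1-1+\pi(1)}\cdots W_l\,e_{\alpha_l-l+\pi(l)}, \]
where $e_P=e_P([m])$. This vanishes if $\alpha_l<0$. By Lemma~\ref{lem:comm} it has the following \emph{alternating property}: if $W_{j+1}=\cdots=W_k=1$, then exchanging the numbers $\alpha_j-j$ and $\alpha_k-k$ changes its sign. Put $\mathfrak J_\lambda=J_n(\lambda';1,\ldots,1)$.

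\begin{proposition}[\cite{FG98,BF17}]\label{prop:J}
Each $F_{\mathcal C}$ is symmetric, and its coefficient of $s_\lambda$ is the coefficient of $\mathcal C$ in $\mathfrak J_\lambda$. For a weighting $\omega$, the coefficient of $s_\lambda$ in $G_\omega$ is $\wt(\mathfrak J_\lambda)$.
\end{proposition}

\begin{proof}
The coefficient of $x^\beta$ in $f=\sum_{v\in\mathcal C}F_{[n-1]\setminus\Des(v)}$ is the coefficient of $\mathcal C$ in $e_{\beta_1}e_{\beta_2}\cdots$. So $f$ is symmetric, and by the Jacobi--Trudi identity its coefficient of $s_{\lambda'}$ is the coefficient of $\mathcal C$ in $\mathfrak J_\lambda$. The linear map $F_D\mapsto F_{[n-1]\setminus D}$ sends $f$ to $F_{\mathcal C}$ and $s_{\lambda'}$ to $s_\lambda$. Summing over classes gives the last statement.
\end{proof}

A \emph{partial tableau} $T$ of \emph{level} $m$ is obtained from a standard tableau of shape $\lambda$ by erasing $1,\ldots,m$. Its \emph{height} $\alpha_j$ is the number of empty cells in column $j$, and we set $\alpha_{l+1}=0$. Column $j$ is a \emph{corner} if $\alpha_j>\alpha_{j+1}$. In that case $T+j$ denotes the result of placing $m$ in cell $(\alpha_j,j)$. When discussing a few consecutive entries, we often renumber them $1,2,\ldots$ without comment.

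\section{Blocks and bricks}
\label{sec:bricks}

In this section $h$ has width at most $4$, and $\omega$ is a weighting. A \emph{block} of a tableau is a $2\times2$ array $\stab{b&c\\a&b'}$ of adjacent entries. If $a,c$ are near and $c$ is strictly northeast of $a$, then they are corners of a block, since a larger rectangle has at least six entries.

\begin{definition}
Let $\Inv_0(T)$ consist of the near pairs $a<c$ such that either the column of $c$ is weakly left of the column of $a$, or $T$ has a block $\stab{b&c\\a&b'}$ with $b>b'$.
\end{definition}

The comparison of $b$ with $b'$ is the one made in Blasiak's arrow squares \cite{Bla16} and in the inversion paths of Haglund and Stevens \cite{HS06}. For width $4$ it needs one correction.

\begin{definition}\label{def:inv}
A \emph{brick} is a $2\times3$ or $3\times2$ rectangle with consecutive entries $1,\ldots,6$ such that $(1,5)$ and $(2,6)$ are both near. It is \emph{exceptional} if it is one of
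\begin{equation}\label{e:exc}
\tab{3&5&6\\1&2&4}\qquad\qquad \tab{3&4&6\\1&2&5}\qquad\qquad \tab{4&6\\2&5\\1&3}\qquad\qquad \tab{5&6\\2&4\\1&3}
\end{equation}
The set $\Inv(T)$ is obtained from $\Inv_0(T)$ by toggling the pair $(2,6)$ of each exceptional brick, that is, by removing it if present and adding it if absent.
\end{definition}

For example, let $h=h_{(4,4)}$ and $T=\stab{3&5&6&8\\1&2&4&7}$. Then $\Inv_0(T)=\{13,23,15,25,45,26,46,78\}$, and $\Inv(T)$ omits $26$.

\begin{lemma}\label{lem:overlap}
Let $R,R'$ be bricks of a partial tableau with least entries $a$ and $a+d$, where $1\le d\le5$. If $d\ge3$, then $R'$ is not exceptional. If $d\le2$, then $R$ is not exceptional.
\end{lemma}

\begin{proof}
The southwest corner of $R'$ lies in $R$, and the northeast corner of $R$ lies in $R'$. The entries of $R\cup R'$ form an interval, so $R\cup R'$ is the whole rectangle spanned by its least and greatest entries. Thus $R'$ is a horizontal or vertical translate of $R$. If $d\ge3$, then $R\cap R'$ is a side of $R'$ filled by its smallest entries. If $d\le2$, then $R\setminus R'$ is such a side of $R$. No brick in \eqref{e:exc} has such a side.
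\end{proof}

We attach words $W_1,\ldots,W_l$ to each partial tableau. At level $n$ they are empty. To pass from $T$ to $T+j$, append the new entry to $W_j$. If $j<l$ and columns $j,j+1$ now have equal heights, then also append $W_{j+1}$ to $W_j$ and make $W_{j+1}$ empty.

\begin{lemma}\label{lem:words}
These words have the following properties.
\begin{enumerate}
\item $W_{j+1}$ is empty if $\alpha_j=\alpha_{j+1}$. Each letter of $W_j$ lies in a row $>\alpha_j$ and a column $\ge j$.
\item If $\alpha_j>\alpha_{j+1}$, then an entry in cell $(\alpha_j+1,j+1)$ belongs to $W_{j+1}$ exactly when its left neighbor is smaller than its lower neighbor.
\item At level $0$, the near pairs inverted in $W_1\cdots W_l$ form $\Inv_0(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each step preserves (1). The entry in (2) starts in $W_{j+1}$ and leaves it when the two columns next have equal heights. So far this can have happened only at height $\alpha_j$, and it did happen exactly when the left neighbor was placed before the lower neighbor.

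The relative order of letters in $W_1\cdots W_l$ never changes. So $c>a$ precedes $a$ exactly when $c$ lies in $W_1\cdots W_j$ just before $a$ is placed in column $j$. By (1), this holds if $c$ is weakly left of $a$, and it fails if $c$ is strictly right of $a$ and no higher. Any other near pair spans a block, where (2) applies.
\end{proof}

For $T$ of level $m$, define $\Psi(T)=\wt J_m(\alpha;W_1,\ldots,W_l)$. A \emph{site} $(U,R)$ is a partial tableau $U$ together with a rectangle $R$ in which the next six entries can be placed to form a brick. Let $T_{U,R}$ be the result of placing only the four largest of them, as
\begin{equation}\label{e:sites}
\tab{4&6\\3&5\\\cdot&\cdot}\qquad\text{or}\qquad\tab{3&5&6\\\cdot&\cdot&4}
\end{equation}
If $Y$ is obtained from $U$ by filling $R$ with an exceptional brick, let $\rho_Y=\omega(2,6)^{\pm1}$ be the factor by which its toggle changes the weight.

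\begin{lemma}\label{lem:rec}
For $T$ of positive level,
\[ \Psi(T)=\sum_{j\text{ a corner}}\big(\Psi(T+j)+\epsilon(T+j)\big), \]
where $\epsilon$ vanishes except on the tableaux $T_{U,R}$, and
\[ \epsilon(T_{U,R})=\sum_Y(\rho_Y-1)\Psi(Y), \]
summed over the two exceptional fillings of $R$.
\end{lemma}

\begin{proof}
Let $m$ be the level of $T$. Each word in $J_m$ contains $m$ once. The words in which it comes from the $j$th factor sum to $J_{m-1}$, with $\alpha_j$ lowered by one and $m$ appended to $W_j$. If $j$ is not a corner, then this is zero, by the alternating property if $j<l$ and because the last height is negative if $j=l$. If $j$ is a corner and no words are merged in $T+j$, then its weight is $\Psi(T+j)$.

Otherwise, columns $j,\ldots,j+k$ of $T+j$ have a common height $r$, where $1\le k\le l-j$ and $k$ is maximal. Write $W=W_{j+1}$. Repeated use of \eqref{e:pass} gives
\begin{equation}\label{e:pull}
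e_P\,W=\sum_{i\ge0}W^{(i)}e_{P-i},
\end{equation}
where $W^{(i)}$ is the sum of all ways to replace $i$ letters $y$ of $W$ by $[e_1,y]$. Apply this to the $j$th factor. The term $i=0$ gives $\Psi(T+j)$. The terms with $1\le i\le k$ vanish by the alternating property for columns $j$ and $j+i$. Let $\epsilon(T+j)$ be the weight of the remaining terms.

A term containing a commutator of far letters has weight zero. So $\epsilon(T+j)=0$ unless $W$ contains at least $k+1$ of the letters $m+1,m+2,m+3$. Suppose that it does. These letters of $W$ lie in rows $>r$ and columns $>j$, while $m$ lies in $(r+1,j)$.

If one of them lies above row $r+1$, then $m,\ldots,m+3$ fill a block. The entry above $m$ is not in $W$, so $k=1$. By Lemma~\ref{lem:words}(2), the block is the first arrangement in \eqref{e:sites}.

If all of them lie in row $r+1$, then the entry in $(r+1,j+k+1)$ is at most $m+3$. The cell below it is filled, by the maximality of $k$. This gives $k+2$ entries among $m+1,m+2,m+3$, so again $k=1$. By Lemma~\ref{lem:words}(2) for columns $j+1,j+2$, we have the second arrangement in \eqref{e:sites}.

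In both cases only $i=2$ remains. Renumber so that $m=3$. For a nonzero weight the commutators must be $[2,6]$ and $[1,5]$, and both pairs must be near. The alternating property replaces the heights $(r-2,r)$ by $(r-1,r-1)$ at the cost of a sign. If $r=0$, then $j+1=l$ and the term vanishes. Otherwise $T+j=T_{U,R}$ for a site $(U,R)$.

We now evaluate the term for a site. The entries of $U$ are far from all letters left in the factors $e_P$, so moving them across these factors does not affect weights. In the second arrangement the letter $4$ stands at the start of $W_{j+2}$. The three columns now have equal heights, so \eqref{e:pull} moves it across the two factors to its left, the terms with $i=1$ vanishing as before. Thus $\epsilon(T_{U,R})$ is computed from the words of $U$, with the heights left after filling $R$, by appending to $W_j$ the element
\[ -\,4\,3\,[2,6]\,[1,5]\qquad\text{or}\qquad-\,3\,[1,5]\,[2,6]\,4, \]
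respectively. With $\xi=\omega(1,5)$ and $\eta=\omega(2,6)$, these elements have weights $-q^7(1-\xi)(1-\eta)$ and $-q^5(1-\xi)(1-\eta)$.

In the same way, $\Psi(Y)$ for the four bricks in \eqref{e:exc} is computed by appending
\[ 356124,\qquad 341265,\qquad 421653,\qquad 562143. \]
Indeed, a word of $U$ from the right of $R$ is merged into a column of $R$ only when that column is full, and so it follows all six letters. These four words have weights $q^5\xi\eta$, $q^5$, $q^7$ and $q^7\xi\eta$. For a given site, the pairs not contained in $\{1,\ldots,6\}$ contribute the same factor to $\epsilon(T_{U,R})$ and to both $\Psi(Y)$. Toggling changes $\xi\eta+1$ to $\xi+\eta$, and the difference is $-(1-\xi)(1-\eta)$, as required.
\end{proof}

\begin{theorem}\label{thm:four}
If $h$ has width at most $4$ and $\omega$ is a weighting, then
\[ G_\omega=\sum_\lambda\Bigg(\sum_{T\in\SYT(\lambda)}\ \prod_{(a,c)\in\Inv(T)}\omega(a,c)\Bigg)s_\lambda(X). \]
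\end{theorem}

\begin{proof}
Let $\rho(T)$ be the product of the toggle factors of all exceptional bricks in a partial tableau $T$. Let $T^-$ be $T$ with its least entry erased. Multiply the identity in Lemma~\ref{lem:rec} by $\rho(T)$, and sum over all $T$ of positive level:
\[ \sum_{\text{level}>0}\rho(T)\Psi(T)=\sum_{\text{level}<n}\rho(T^-)\Psi(T)+\sum_{(U,R)}\rho(T_{U,R}^-)\,\epsilon(T_{U,R}). \]
Complete $T_{U,R}$ to a brick on $R$. The case $d\ge3$ of Lemma~\ref{lem:overlap} then gives $\rho(T_{U,R}^-)=\rho(U)$. Both cases together give $\rho(Y^-)=\rho(U)$ for an exceptional filling $Y$ of $R$. So the last sum equals $\sum_Y(\rho(Y)-\rho(Y^-))\Psi(Y)$, taken over the partial tableaux whose six least entries form an exceptional brick. All other $T$ have $\rho(T)=\rho(T^-)$. The right side is therefore $\sum_{\text{level}<n}\rho(T)\Psi(T)$.

Cancelling the intermediate levels leaves $\wt(\mathfrak J_\lambda)=\sum_{T\in\SYT(\lambda)}\rho(T)\Psi(T)$. At level $0$ only the identity permutation contributes to $J_0$, so $\Psi(T)=\wt(W_1\cdots W_l)$. The theorem follows from Lemma~\ref{lem:words}(3) and Proposition~\ref{prop:J}.
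\end{proof}

\section{Foata's bijection and the bottom row}
\label{sec:foata}

If $\mu_2\le4$, then only the bottom row can make the width of $h_\mu$ exceed $4$. We shorten its reach with the elementary step of Foata's bijection \cite{Foa68}, in the spirit of \cite{Ass08,Ass18}.

\begin{lemma}\label{lem:foata}
Let $h$ agree with $h_\mu$ on $[N]$, and let $N<x<b=h(x)<n$. Suppose that $h(a)<b$ for $a<x$ and $h(a)=n$ for $a>x$. Define $h'$ from $h$ by setting $h'(x)=b+1$. Then $G_{\omega_h}=G_{\omega_{h'}}$.
\end{lemma}

\begin{proof}
Let $\tau$ exchange the letters $b$ and $b+1$ of a permutation if $x$ stands between them, and do nothing otherwise. This involution preserves descent sets. Every letter other than $x,b,b+1$ has the same weight with $b$ as with $b+1$, so we need only compare the pairs within $\{x,b,b+1\}$.

If $x$ does not stand between $b$ and $b+1$, then $(x,b)$ and $(x,b+1)$ are both inverted or both not inverted. The product of their weights is $q^{n+1-b}$ for both $h$ and $h'$. The orders $b,x,b+1$ and $b+1,x,b$ have weights $q^{n+1-b}$ and $q$ for $h$, and weights $q$ and $q^{n+1-b}$ for $h'$. So $\tau$ carries the weight for $h$ to the weight for $h'$.
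\end{proof}

\begin{corollary}\label{cor:main}
Let $\mu_2\le4$, and put $h(a)=\min(h_\mu(a),a+4)$. With $\omega_h$ as in \eqref{e:omega} and $\Inv$ as in Definition~\ref{def:inv},
\[ \widetilde K_{\lambda,\mu}(q,t)=\sum_{T\in\SYT(\lambda)}\ \prod_{(a,c)\in\Inv(T)}\omega_h(a,c). \]
\end{corollary}

\begin{proof}
The reach $h$ agrees with $h_\mu$ on $[N]$. Apply Lemma~\ref{lem:foata} for $x=n-5,n-6,\ldots,N+1$ in turn, raising $h(x)$ from $x+4$ to $n$ each time. By Theorem~\ref{thm:HHL}, this shows that $G_{\omega_h}=\widetilde H_\mu$.

A near pair $(a,h(a))$ fails to be maximal only if $h(a-1)=h(a)$. This forces $a>N$ and $h(a)=n$, and then the pair has weight $q$. So $\omega_h$ is a weighting, and Theorem~\ref{thm:four} applies.
\end{proof}

For $\mu=(4,4)$, the tableau following Definition~\ref{def:inv} has weight $q^6\cdot q^{-3}t=q^3t$. The fourteen tableaux of its shape give
\[ \widetilde K_{(4,4),(4,4)}=q^4+q^6+q^8+(q^3+q^4+q^5+q^6)t+(q^2+q^3+2q^4+q^5+q^6)t^2+t^4. \]
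By the symmetry $\widetilde K_{\lambda,\mu}(q,t)=\widetilde K_{\lambda,\mu'}(t,q)$, the corollary also gives a rule whenever $\mu_5\le1$.

\section{Reading words and classes}
\label{sec:read}

In Section~\ref{sec:bricks} we exchanged adjacent far letters freely, because doing so preserves weights. To preserve classes, such an exchange needs a neighboring letter of intermediate value. The moves for far letters give
\begin{equation}\label{e:move}
z\,D\,y=z\,y\,D \quad\text{in }\mathcal A
\end{equation}
whenever $zD$ is a decreasing word, $z<y$, and $y$ is far from each letter of $D$.

From now on $h$ has width at most $3$. A \emph{square} is a block whose least and greatest entries are near. Its entries are consecutive, so it is a \emph{row square} $\stab{3&4\\1&2}$ or a \emph{column square} $\stab{2&4\\1&3}$. The next definition adapts the square respecting reading words of \cite{Bla16} to partial tableaux.

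\begin{definition}
The \emph{diagram} of a partial tableau $T$ consists of its filled cells and the \emph{bases} $B_j=(\alpha_j,j)$ for $1\le j\le l$, which may lie in row $0$. Order the diagram by the transitive closure of the following relations:
\begin{itemize}
\item a \emph{step} from each cell to each other cell weakly southeast of it;
\item an \emph{arrow} from $4$ to $1$ in each row square, and from $1$ to $4$ in each column square;
\item an \emph{arrow} from $B_j$ to $(\alpha_j+1,j+1)$, if that cell is filled.
\end{itemize}
Let $T$ have level $m$, and let $C=(C_1,\ldots,C_l)$ be decreasing words, possibly empty, that together use $1,\ldots,m$ once each. A \emph{reading word} of $(T,C)$ is obtained by placing $C_j$ in $B_j$ and reading the cells along a linear extension.
\end{definition}

There are no cycles, since steps increase the diagonal index $c-r$ and arrows orient some of the edges along each diagonal. For example, if $3$ and $6$ are near, then $436512$ is a reading word of the standard tableau with rows $12$, $35$, $46$ from the bottom.

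\begin{lemma}\label{lem:read}
All reading words of $(T,C)$ lie in one class $\rd(T,C)$.
\end{lemma}

\begin{proof}
We show by induction that all linear extensions of an order ideal $O$ give one class $\rd(O)$. Let $x_1,\ldots,x_p$ be the maximal cells of $O$, each strictly southwest of the next. We identify cells with their contents. No cell is strictly southwest of a base, so only $x_1$ can be a base.

Letters in different $x_i$ are far. Indeed, filled cells with near entries are joined by a step or an arrow. A filled cell incomparable with a base lies at least two rows above it and to its right, and so its entry is at least $m+4$.

Take maximal cells $x,y$ with $x$ southwest of $y$, and put $O'=O\setminus\{x,y\}$. Call them \emph{linked} if $\rd(O')xy=\rd(O')yx$. It suffices to show that links connect $x_1,\ldots,x_p$. By \eqref{e:move}, $x$ and $y$ are linked if some word of $\rd(O')$ ends in a \emph{witness}, meaning a letter between $x$ and $y$ in value. Hence $x_i$ and $x_k$ are linked for $k\ge i+2$, which settles the case $p\ge4$.

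\emph{Claim.} If $x,y$ are not linked, then either $x\ne x_1$ and $x$ is the southeast cell of a row square, or $y\ne x_p$ and $y$ is the southeast cell of a column square.

The claim settles $p=2$. It also settles $p=3$, because $x_2$ cannot be the southeast cell of both kinds of square.

To prove it, let $x=(r,c)$ and $y=(r',c')$. Let $Z$ be the set of cells $(i,j)\in O'$ with $i\le r'$ and $j\ge c$. It contains $(r',c)$. Since $x$ and $y$ are maximal, the cells of $Z$ have $i>r$ and $j<c'$, so their entries lie between $x$ and $y$. Choose $z$ maximal in $Z$. It is not maximal in $O'$, or it would be a witness. So some square has an arrow $z\to z'$ with $z'\in O'\setminus Z$.

For a row square, $z$ must lie in column $c$. Its lower neighbor is then in $O$ but not in $Z$, so it is $x$. For a column square, $z$ likewise lies in row $r'$, and its right neighbor is $y$.

Let $g$ be the northwest cell of the square. No arrow starts at $g$, because the tail of an arrow in a square has its successor directly above it or its predecessor directly to its left. No other arrow starts at $z$ or $z'$, because two adjacent squares on one diagonal would span nine cells with only seven values.

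Suppose first that we have a column square and $y=x_p$. Assume that the right neighbor of $z'$ lies in $O$, and follow a chain from it to a maximal cell. The chain must return to column $c'$, and can do so only by the arrow of a row square. That arrow cannot end above $y$, which would create a cycle, or below $y$, which is outside $O$. It cannot end at $y$ either, since the entry above $y$ is $y+1$. This is a contradiction. Hence no step or arrow leads from $g,z,z'$ to another cell of $O'$. So $\rd(O')$ has a word ending in $214$, which equals $142$, and $2$ is a witness.

Suppose next that we have a row square and $x=x_1$. Let $u$ be the cell below $z'$. If $u$ is not a base, then the transposed argument shows that $u\notin O$. If $u$ is a base, then it precedes $x$ and is maximal in $O'$. In either case $\rd(O')$ has a word ending in $341D$, where $1D$ is decreasing and $x=2$. If $3$ is far from every letter of $D$, then $341D=413D=41D3$, and $3$ is a witness.

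Otherwise write $D=D_1sD_2$, where $s$ is the least letter near $2$. Then
\[ 1D2=1D_1s2D_2=sD',\qquad\text{where } D'=21D_1D_2 \text{ is decreasing}. \]
The letter $s$ is far from $4$, and $y>4$ is far from $2$. Repeated use of \eqref{e:move} gives
\[ 341D2y=34sD'y=3s4D'y=3s4yD'=34ysD'=34y1D2=341Dy2. \]
So $x$ and $y$ are linked, and the claim is proved.
\end{proof}

At level $0$ all the $C_j$ are empty, and we write $\rd(T)$.

\begin{theorem}\label{thm:class}
If $h$ has width at most $3$, then $\mathfrak J_\lambda=\sum_{T\in\SYT(\lambda)}\rd(T)$ in $\mathcal A$.
\end{theorem}

\begin{proof}
For $T$ of level $m$, put
\[ \Theta(T)=\sum_{\pi\in\mathfrak S_l}\sgn(\pi)\sum_{C:\ |C_j|=\alpha_j-j+\pi(j)}\rd(T,C). \]
This is $\mathfrak J_\lambda$ at level $n$ and $\rd(T)$ at level $0$. For $m>0$, let $\Theta_j(T)$ be the part with $m\in C_j$.

\emph{Corners.} Let $j$ be a corner. In a linear extension for $T$, replace $B_j$ by the new entry followed by the new base. The result is a linear extension for $T+j$, unless the new entry completes a row square. Apart from that case, $\Theta_j(T)=\Theta(T+j)$ term by term.

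\emph{Other columns.} If $\alpha_l=0$, then $C_l$ is empty and $\Theta_l(T)=0$. Now let $j<l$ and $\alpha_j=\alpha_{j+1}$. Let $y$ be the entry above $B_{j+1}$, omitted if there is none. Then $y\ge m+2$, with equality only if its left neighbor is $m+1$.

Some linear extension has $B_j,y,B_{j+1}$ consecutive. To find it, read diagonal by diagonal with $B_j$ and $y$ adjacent, and then move $B_{j+1}$ to just after them. This is allowed because no arrow ends at a base. If $y=m+2$, then no arrow starts at $m+1$, so we may also move $m+1$ to just before $B_j$.

Fix the other words $C_i$, and pair $\pi$ with $\pi\circ(j\ j{+}1)$. The two pairs of lengths of $C_j,C_{j+1}$ have the form $(P+1,Q)$ and $(Q+1,P)$. Write $\langle f(P,Q)\rangle=f(P,Q)-f(Q,P)$. Let $s$ be the largest letter in $C_jC_{j+1}$, and suppose that all its other letters are far from $y$. The terms with $s\in C_j$ then cancel, since they have the factor
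\begin{equation}\label{e:cancel}
\langle s\,e_P\,y\,e_Q\rangle=s\,y\,\langle e_Pe_Q\rangle=0.
\end{equation}
Here and below, the $e$'s are taken in the letters of $C_jC_{j+1}$ not displayed. Hence $\Theta_j(T)=0$ unless $y=m+2$ and $m-1$ is near $y$. In that case call $(T,j)$ \emph{critical}.

\emph{Critical pairs.} Renumber $m-1,\ldots,m+2$ as $1,\ldots,4$. Let $\Theta_{i,k}$ be the part of $\Theta(T)$ with $2\in C_i$ and $1\in C_k$. By \eqref{e:cancel}, $\Theta_j(T)=\Theta_{j,j}+\Theta_{j,j+1}$. Put $\Delta=\langle e_Pe_{Q-1}\rangle$. By Lemma~\ref{lem:comm}, $\langle e_P\,a\,e_{Q-1}\rangle=a\Delta$ for $a=1,2$. Using \eqref{e:move}, the four consecutive cells contribute
\begin{align*}
\langle 321\,e_{P-1}\,4\,e_Q\rangle&=-3214\,\Delta &&\text{to }\Theta_{j,j},\\
\langle 31\,e_P\,42\,e_{Q-1}\rangle&=3142\,\Delta &&\text{to }\Theta_{j+1,j},\\
\langle 32\,e_P\,41\,e_{Q-1}\rangle&=3241\,\Delta &&\text{to }\Theta_{j,j+1}.
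\end{align*}
Since $3214=3142$, we obtain $\Theta_j(T)=\Theta_{j,j+1}-\Theta_{j+1,j}$.

If $j+1$ is not a corner, then both terms vanish. Indeed, either $j+1=l$ and $C_l$ is empty, or \eqref{e:cancel} applies to columns $j+1,j+2$ with $s=1$ or $s=2$.

If $j+1$ is a corner, put $T'=T+(j+1)$. Then $T'+j$ completes a row square, and $\Theta_{j+1,j}=\Theta_j(T')$. Also
\[ 3241\,\Delta=3412\,\Delta=\langle341\,e_P\,2\,e_{Q-1}\rangle, \]
and the last expression reads that square and its two bases in an allowed order for $T'+j$. So $\Theta_{j,j+1}=\Theta(T'+j)$, and
\begin{equation}\label{e:repair}
\Theta_j(T)+\Theta_j(T')=\Theta(T'+j).
\end{equation}

Every completion of a row square arises in this way from exactly one critical pair. Sum $\Theta(T)=\sum_j\Theta_j(T)$ over all $T$ of positive level, and apply \eqref{e:repair}. This gives $\sum_{\text{level}>0}\Theta(T)=\sum_{\text{level}<n}\Theta(T)$, and cancelling the intermediate levels proves the theorem.
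\end{proof}

Combining this with Proposition~\ref{prop:J} gives the expansion of each class.

\begin{corollary}\label{cor:class}
Conjecture~\ref{conj:class} holds when $\mu_1\le4$ and $\mu_2\le3$. More generally, for every class $\mathcal C$ of a reach of width at most $3$,
\[ F_{\mathcal C}=\sum_\lambda\#\{T\in\SYT(\lambda):\rd(T)=\mathcal C\}\ s_\lambda(X). \]
\end{corollary}

\section{Obstructions to folding}
\label{sec:fold}

Let $\mu=(\mu_1,\ldots,\mu_k,1^m)$ and $\nu=(\mu_1,\ldots,\mu_k+1,1^{m-1})$. Conjecture 5.5 of \cite{Ass18} asks for a bijection on fillings that preserves inverse descent sets and carries each $\mu$-class into a $\nu$-class. Theorem 5.3 there includes this assertion for $\mu=(4,1,1)$ and $\nu=(4,2)$.

\begin{theorem}\label{thm:fold}
No such bijection exists for $\mu=(4,1,1)$ and $\nu=(4,2)$.
\end{theorem}

\begin{proof}
Both shapes are covered by Corollary~\ref{cor:class}. If the bijection existed, then the function of each $\nu$-class would be a sum of the Schur positive functions of the $\mu$-classes mapped into it. So it suffices to show that $s_{(2,2,2)}$ and $s_{(4,1,1)}$ occur together in some $\mu$-class but in no $\nu$-class.

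For $h_\mu=(2,3,6,6,6,6)$, consecutive words in the following list differ by one move:
\begin{gather*}
436512,\ 453612,\ 534612,\ 534162,\ 531462,\ 531426,\ 534126,\\
453126,\ 451326,\ 451362,\ 415362,\ 413652,\ 143652,\\
145362,\ 153462,\ 513462,\ 513426,\ 513246,\ 531246.
\end{gather*}
The first is a reading word of the tableau with rows $12$, $35$, $46$. The last is a reading word of the tableau with rows $1246$, $3$, $5$. So this class contains both Schur functions.

For $h_\nu=(3,4,6,6,6,6)$, let $E$ be the set of inverted pairs among $13$ and $24$, and let $\iota$ be the number of other inverted near pairs. Both are constant on classes. The five tableaux of shape $(2,2,2)$ give
\[ \begin{array}{c|ccccc}
\text{reading word}&563412&436512&462513&362514&562413\\\hline
|E|&2&2&1&1&0\\
\iota&5&3&5&5&6
\end{array} \]
In a tableau of shape $(4,1,1)$, a pair is inverted exactly when its larger entry is one of the two entries above the bottom row. There the entries $2,3,4,5,6$ contribute $1,1,1,2,3$ to $\iota$, and the entries $3$ and $4$ each contribute one pair to $E$. Thus $\iota=2$ if $|E|=2$, $\iota\le4$ if $|E|=1$, and $\iota\le5$ if $|E|=0$. None of these occurs in the table.
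\end{proof}

One might hope to extend Corollary~\ref{cor:class} to long bottom rows through Lemma~\ref{lem:foata}. However, Foata's map does not carry classes into classes, contrary to \cite{Ass18}(Theorem 4.4). The fillings $352416$ and $362415$ of $(4,1,1)$ differ by $d_5$. The map $\phi_2$ of that paper sends them to $352461$ and $362415$, whose inverses are $631425$ and $531462$. The following words include the second but not the first, and they are closed under the moves for $(5,1)$:
\begin{gather*}
534612,\ 453612,\ 436512,\ 364512,\ 356412,\ 534162,\ 453162,\\
436152,\ 364152,\ 356142,\ 536124,\ 365124,\ 531462,\ 531624,\\
431652,\ 351642,\ 361524,\ 361452,\ 316524,\ 316452,\ 315642.
\end{gather*}
So we know no proof of Conjecture~\ref{conj:class} even for all hooks, although Corollary~\ref{cor:main} gives the Schur expansion of their Macdonald polynomials.

The identity \eqref{e:pull} holds for every width. For width $5$ and above, its commutators can involve letters other than the two largest remaining ones, and the error terms are no longer confined to bricks. Absorbing these terms is the obstacle to extending our rule to all $\mu$.

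\end{document}
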